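\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\ep{\varepsilon}
\newcommand\dd{\,\mathrm d}
\numberwithin{equation}{section}

\title{Dynamics behind the front in two-strain epidemic models\\ with periodic heterogeneity:\\ A sharp convergence criterion and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand\thefootnote{}
\footnotetext{\textbf{AMS subject classifications (2020).} Primary: 35K57; Secondary: 35B40, 35B53, 35K40, 92D30.}
\footnotetext{\textbf{Keywords.} Hybrid reaction-diffusion system, periodic media, Liouville theorem, singular limit, delay equation, chaos.}}

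\begin{abstract}
We study a reaction-diffusion system for two pathogen strains that compete and mutate into each other in a periodic habitat. Griette and Matano proved that solutions converge to a unique stationary state behind the epidemic fronts when the coefficients are constant or oscillate rapidly. They left the case of a general period open. We show that this case is governed by an algebraic relation between the competition rates $\kappa_u,\kappa_v$ and the mutation rates $\mu_u,\mu_v$. Convergence holds for all growth rates that allow invasion if and only if $\kappa_v/\kappa_u$ and $\mu_u/\mu_v$ equal one and the same constant. If $\kappa_u\mu_u\ne\kappa_v\mu_v$ at some point, however small the difference, then the system is universal: by a choice of the growth rates alone, the infection level in each period cell can be made to respond to its history in the preceding cell through any prescribed continuous functional, with arbitrarily small error and for all time. In particular the system emulates every scalar delay equation and has chaotic solutions. For constant competition and mutation rates, these two results form a dichotomy.
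\end{abstract}

\section{Introduction}

The subject of this paper is the long-time behavior of the system
\begin{equation}\label{main}
\left\{\begin{aligned}
u_t&=(\sigma(x)u_x)_x+\big(r_u(x)-\kappa_u(x)(u+v)\big)u+\mu_v(x)v-\mu_u(x)u,\\
v_t&=(\sigma(x)v_x)_x+\big(r_v(x)-\kappa_v(x)(u+v)\big)v+\mu_u(x)u-\mu_v(x)v,
\end{aligned}\right.\qquad t>0,\ x\in\R,
\end{equation}
with bounded nonnegative initial data. All coefficients are $L$-periodic. The diffusivity $\sigma$, the competition rates $\kappa_u,\kappa_v$ and the mutation rates $\mu_u,\mu_v$ are positive, while the growth rates $r_u,r_v$ may change sign.

The system comes from an SIS model in which hosts of constant total density $N_0$ are either susceptible or infected by one of two strains. If $\kappa_u,\kappa_v$ are the transmission rates and $\gamma_u,\gamma_v$ the recovery rates, the densities of infected hosts solve \eqref{main} with
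\[
r_u=N_0\kappa_u-\gamma_u,\qquad r_v=N_0\kappa_v-\gamma_v;
\]
see \cite{GM}. Every pair of growth rates arises from positive recovery rates when $N_0$ is large. One may thus think of $\sigma,\kappa_u,\kappa_v,\mu_u,\mu_v$ as properties of the host and the pathogen, and of $r_u,r_v$ as a spatial pattern of treatment. Periodic patterns of selection are studied from a biological viewpoint in \cite{GARG}.

System \eqref{main} is cooperative when $(u,v)$ lies in the rectangle
\begin{equation}\label{zone}
[0,\mu_v/\kappa_u]\times[0,\mu_u/\kappa_v],
\end{equation}
called the \emph{cooperative zone}, and competitive when both densities are large. Since fronts are driven by small densities, much is known about them in spite of the lack of a comparison principle. We refer to \cite{GR,Gir1,Gir2,MBC} for constant coefficients and to \cite{AG,GM} for periodic ones.

The state left behind the fronts is far less well understood. For the scalar periodic KPP equation it is the unique positive stationary solution \cite{BHR}. For homogeneous KPP systems with a general competition matrix, uniqueness may fail, though it holds under structural assumptions \cite{GG}, and three components may oscillate \cite{Gir3}. These examples do not cover \eqref{main}, where two strains compete only through the sum $u+v$. Indeed Griette and Matano \cite{GM}, building on work of Cantrell, Cosner and Yu \cite{CCY}, proved convergence to a unique stationary solution for constant coefficients and for sufficiently rapidly oscillating ones. They pointed out that the question is open for a general period.

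We answer this question. We first show that uniqueness and convergence hold for all growth rates that allow invasion if and only if the rectangle \eqref{zone} is a square at every $x$ and $\kappa_v/\kappa_u$ is constant. The positive part rests on a Lyapunov functional of cubic growth. It is suggested by the cubic integrals in the linear stability analysis of He and Ni \cite{HN} for competition without mutation, and by the weighted functionals of Ni, Shi and Wang \cite{NSW}. For the effect of variable competition coefficients in the absence of mutation, see \cite{LMP}.

We then describe what can happen when \eqref{zone} fails to be a square at some point. In that case suitable growth rates make the infection levels $y_k$ in the successive period cells follow the infinite chain of delay equations
\begin{equation}\label{chain}
\dot y_k(s)=y_k(s)\big(G(y_{k-1}^s)-y_k(s)\big),\qquad k\in\Z,
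\end{equation}
as accurately as we wish. Here $y^s=y(s+\cdot)$ is the history at time $s$, and $G$ is an \emph{arbitrary} continuous functional with values in a fixed interval. This holds behind the fronts of every solution. For example, take $\sigma=\kappa_u=\kappa_v=\mu_u=1$. If $\mu_v=1$, every invading epidemic settles to an equilibrium, whatever the growth rates. If $\mu_v=1.01$, some growth rates produce chaos.

The realization of prescribed dynamics goes back to Smale \cite{Sm} for competitive ordinary differential equations. For parabolic problems, see Dancer and Pol\'a\v cik \cite{DP} and Vakulenko \cite{Va}. Those works realize finite-dimensional vector fields, with much freedom in the nonlinearity or in the domain. Recently, Hopf bifurcations caused by spatial heterogeneity were found in a one-strain SIS model with unequal diffusivities \cite{LSZZ} and in a predator--prey model \cite{LX}. Here the dynamics to be realized is infinite-dimensional, and the diffusivity, the period, the nonlinearity and the coupling are all prescribed. We use no bifurcation or center manifold. The growth rates divide the line into weakly connected compartments, in the spirit of \cite{Fu,CP}. We arrange the compartments into a circuit that computes $G$, using the approximation by linear filters and polynomials of Boyd and Chua \cite{BC}. Such a circuit can only drive a much smaller population than the one that drives it, so by itself it cannot be repeated periodically. The key point is that the inequality $\kappa_u\mu_u\ne\kappa_v\mu_v$ provides an amplifier that makes up for this loss.

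The paper is organized as follows. Section \ref{s:main} states the criterion (Theorem \ref{thm:crit}), the universality result (Theorem \ref{thm:univ}) and the existence of chaos (Corollary \ref{cor:chaos}). Section \ref{s:proof} contains the proofs. We treat the Lyapunov functional in section \ref{ss:lyap}, the reduction to networks in section \ref{ss:net}, non-uniqueness in section \ref{ss:mult}, universality in sections \ref{ss:cell} and \ref{ss:univ}, and chaos in section \ref{ss:chaos}.

\section{Main results}\label{s:main}

The following five coefficients are fixed throughout the paper. Only $r_u$ and $r_v$ will vary.

\begin{assumption}\label{as}
The functions $\sigma,\kappa_u,\kappa_v,\mu_u,\mu_v$ are positive, $L$-periodic and H\"older continuous, and $\sigma$ has a H\"older continuous derivative.
\end{assumption}

\begin{definition}[Invasive growth rates]
A pair $(r_u,r_v)$ of $L$-periodic H\"older continuous functions is \emph{invasive} if $\lambda_1^R>0$ for some $R>0$. Here $\lambda_1^R$ is the principal eigenvalue of the right-hand side of \eqref{main}, linearized at $(0,0)$, with Dirichlet conditions on $(-R,R)$.
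\end{definition}

We recall the following result \cite[Proposition 2.5 and Theorem 2.9]{GM}. If $(r_u,r_v)$ is invasive, then the left and right spreading speeds $c_L^*,c_R^*$ are positive. Every solution with bounded, nonnegative, nontrivial initial data is bounded, and for $0<c_1<c_L^*$ and $0<c_2<c_R^*$,
\begin{equation}\label{hair}
\liminf_{t\to\infty}\ \inf_{-c_1t\le x\le c_2t}\min\big(u(t,x),v(t,x)\big)>0 .
\end{equation}
Below, $c_1$ and $c_2$ always denote such speeds.

We call a solution \emph{uniformly positive} if both components lie between two positive constants, and \emph{entire} if it is defined for all $t\in\R$. Parabolic estimates and \eqref{hair}, used with slightly larger speeds, give the following property.
\begin{itemize}
\item[(E)] If $t_n\to\infty$, $k_n\in\Z$ and $-c_1t_n-L\le k_nL\le c_2t_n$, then a subsequence of $(u,v)(\cdot+t_n,\cdot+k_nL)$ converges locally uniformly to a uniformly positive entire solution.
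\end{itemize}

\subsection{A criterion for global asymptotic stability}

\begin{definition}[Balance]
The coefficients are \emph{balanced} if there is a constant $\theta>0$ such that
\begin{equation}\label{bal}
\kappa_v(x)=\theta\kappa_u(x)\quad\text{and}\quad\mu_u(x)=\theta\mu_v(x)\qquad\text{for all }x\in\R.
\end{equation}
\end{definition}

\begin{thm}[Sharp criterion for convergence]\label{thm:crit}
Under Assumption \ref{as}, the following statements are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item The coefficients are balanced.
\item For every invasive pair $(r_u,r_v)$, there is a positive $L$-periodic stationary solution $(u^*,v^*)$ such that every solution with bounded, nonnegative, nontrivial initial data satisfies, for all $c_1,c_2$,
\[
\lim_{t\to\infty}\ \sup_{-c_1t\le x\le c_2t}\big(|u(t,x)-u^*(x)|+|v(t,x)-v^*(x)|\big)=0.
\]
\item For every invasive pair $(r_u,r_v)$, there is at most one positive $L$-periodic stationary solution.
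\end{enumerate}
\end{thm}

No condition is placed on the period, the diffusivity or the size of the mutation rates.

\subsection{Universal dynamics behind the front}

Let $h>0$ and let $G:C([-h,0])\to[2,3]$ be continuous.

\begin{definition}[Approximate solutions of the chain]\label{def:approx}
A sequence $(y_k)_{k\in\Z}$ of continuous functions \emph{obeys \eqref{chain} within $\delta$ at $(k,s)$} if, for all $\tau\in[0,1]$, we have $1\le y_k(s+\tau)\le4$ and
\[
\left|y_k(s+\tau)-y_k(s)-\int_s^{s+\tau}y_k(s')\big(G(y_{k-1}^{s'})-y_k(s')\big)\dd s'\right|\le\delta.
\]
\end{definition}

Let $\mathcal H$ be the set of sequences $\phi=(\phi_k)_{k\in\Z}$ of $3$-Lipschitz functions $\phi_k:[-h,0]\to[2,3]$. It contains the histories of all entire solutions of \eqref{chain} with values in $[2,3]$.

\begin{thm}[Universality]\label{thm:univ}
Let Assumption \ref{as} hold, and suppose that $\kappa_u\mu_u<\kappa_v\mu_v$ at some point $x_0$. For every $G$ as above and every $\delta\in(0,1)$, there exist an invasive pair $(r_u,r_v)$, a number $\ep>0$ and a bounded, compactly supported weight $\omega\ge0$ such that the infection levels
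\begin{equation}\label{obs}
y_k(s):=\int_\R\omega(x-kL)\,u(s/\ep,x)\dd x
\end{equation}
have the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item \emph{Every solution follows the chain.} For every uniformly positive entire solution, $(y_k)$ obeys \eqref{chain} within $\delta$ at all $(k,s)\in\Z\times\R$. For every solution with bounded, nonnegative, nontrivial initial data and all $c_1,c_2$, there is $t_0$ such that $(y_k)$ obeys \eqref{chain} within $\delta$ at $(k,\ep t)$ whenever $t\ge t_0$ and $-c_1t\le kL\le c_2t$.
\item \emph{Every history occurs.} To each $\phi\in\mathcal H$ corresponds a uniformly positive initial datum for which $y_k(0)=\phi_k(0)$ and $(y_k)$, continued to $[-h,0]$ by $\phi$, obeys \eqref{chain} within $\delta$ at all $(k,s)\in\Z\times[0,\infty)$. This datum depends continuously on $\phi$ in the uniform norm, and it is $L$-periodic if $\phi_k$ does not depend on $k$. The chain is also obeyed for all data in a uniform neighborhood of it, if we add to each $\phi_k$ the constant that makes $y_k$ continuous.
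\end{enumerate}
\end{thm}

If $\kappa_u\mu_u>\kappa_v\mu_v$ at some point, the theorem applies with the strains exchanged. Hence, for constant $\kappa_u,\kappa_v,\mu_u,\mu_v$, there are exactly two possibilities. Either $\kappa_u\mu_u=\kappa_v\mu_v$ and convergence always holds, or the system is universal.

When $G$ is Lipschitz, Gronwall's lemma shows that a sequence obeying \eqref{chain} within $\delta$ everywhere stays within $C_T\delta$ of an exact solution on every time interval of length $T$. For $L$-periodic solutions of \eqref{main} all the $y_k$ coincide. The choice $G(\phi)=\phi(0)+F(\phi)/\phi(0)$ then turns \eqref{chain} into the delay equation $\dot y=F(y^s)$. On any bounded set of histories where $F$ is bounded, an affine change of the unknown brings the values of $G$ into $[2,3]$. In this sense \eqref{main} emulates every scalar delay equation.

Since the error is controlled for all time, the theorem also has exact consequences.

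\begin{cor}[Chaotic recurrence of outbreaks]\label{cor:chaos}
Under the assumptions of Theorem \ref{thm:univ}, there exist an invasive pair $(r_u,r_v)$, a weight $\omega\ge0$ and $T_*>0$ with the following property. For every sequence $(a_j)_{j\ge1}$ in $\{0,1\}$, there are a positive solution, $L$-periodic in $x$, and times $t_j$ with $24T_*\le t_{j+1}-t_j\le26T_*$, such that $Y(t)=\int\omega(x)u(t,x)\dd x$ is at most $2.1$ outside the intervals $[t_j,t_j+6T_*]$ and
\[
\max_{[t_j,t_j+6T_*]}Y\in\begin{cases}[2.6,2.7]&\text{if }a_j=0,\\ [2.8,2.9]&\text{if }a_j=1.\end{cases}
\]
Moreover, the solution fails to converge for a nonempty open set of $L$-periodic initial data.
\end{cor}

\begin{rem}[Scope of the results]
The growth rates that we construct have high contrast, so there is no conflict with the homogenization theorem of \cite{GM}, where their range is fixed as the period shrinks. Theorem \ref{thm:univ} does not say which approximate solution of \eqref{chain} is selected by a given compactly supported datum. When $\kappa_u\mu_u\equiv\kappa_v\mu_v$ but $\kappa_v/\kappa_u$ is not constant, we prove non-uniqueness only.
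\end{rem}

\section{Proofs of the results}\label{s:proof}

\subsection{Normalized system and Lyapunov functional}\label{ss:lyap}

Let $(U,V)$ be a positive $L$-periodic stationary solution, and write $u=Up$, $v=Vq$. Then \eqref{main} becomes
\begin{equation}\label{pq}
\left\{\begin{aligned}
U^2p_t&=(\sigma U^2p_x)_x+F_u,& F_u&:=\mu_vUV(q-p)-\kappa_uU^2p\,\big(U(p-1)+V(q-1)\big),\\
V^2q_t&=(\sigma V^2q_x)_x+F_v,& F_v&:=\mu_uUV(p-q)-\kappa_vV^2q\,\big(U(p-1)+V(q-1)\big).
\end{aligned}\right.
\end{equation}
Conversely, \emph{any} pair of smooth positive $L$-periodic functions $(U,V)$ is stationary for the growth rates
\begin{equation}\label{rates}
r_u=\kappa_u(U+V)+\mu_u-\frac{(\sigma U_x)_x+\mu_vV}{U},\qquad
r_v=\kappa_v(U+V)+\mu_v-\frac{(\sigma V_x)_x+\mu_uU}{V}.
\end{equation}
All our examples are obtained by choosing $U$ and $V$.

\begin{thm}[Liouville theorem]\label{thm:liou}
If the coefficients are balanced, then $(U,V)$ is the only uniformly positive entire solution of \eqref{main}.
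\end{thm}

\begin{proof}
Define $H$ on $(0,\infty)$ by $H(1)=0$ and $zH'(z)=(z-1)|z-1|$, so that $H''(z)=|1-z^{-2}|$. The values of $p$ and $q$ lie in a compact subinterval of $(0,\infty)$. On it, $H$, $|H'|$ and $H''$ are comparable to $|z-1|^3$, $|z-1|^2$ and $|z-1|$ respectively. Put
\[
E=\theta U^2H(p)+V^2H(q),\qquad X=U(p-1),\qquad Y=V(q-1).
\]
Multiply the equations \eqref{pq} by $\theta H'(p)$ and $H'(q)$, add them and use \eqref{bal}. We obtain
\begin{equation}\label{entropy}
E_t=\big(\sigma[\theta U^2H'(p)p_x+V^2H'(q)q_x]\big)_x-\sigma\big[\theta U^2H''(p)p_x^2+V^2H''(q)q_x^2\big]-\mathcal D,
\end{equation}
where
\[
\mathcal D=\mu_uUV(p-q)\big(H'(p)-H'(q)\big)+\kappa_v\big(X|X|+Y|Y|\big)(X+Y).
\]
The integral of $|z|$ over an interval of length $\ell$ is at least $\ell^2/4$. Hence $\mathcal D\ge c(|p-q|^3+|X+Y|^3)$ for some $c>0$. Since $X+Y=(U+V)(p-1)+V(q-p)$, it follows that $\mathcal D\ge c'E$ for some $c'>0$.

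Let $I(t)=\int_\R e^{-\gamma|x|}E\dd x$. We integrate \eqref{entropy} against $e^{-\gamma|x|}$ and use
\[
\gamma|H'(p)p_x|\le H''(p)p_x^2+C\gamma^2H(p),
\]
together with the same inequality for $q$. This gives $I'\le-(c'-C\gamma^2)I$. For small $\gamma$ the constant is positive. As $I$ is bounded on $\R$, it vanishes identically, so $p\equiv q\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}, (a)$\Rightarrow$(b)$\Rightarrow$(c)]
We first recall why a periodic stationary solution exists. Let $(\varphi,\psi)$ be the periodic principal eigenvector of the linearization at $(0,0)$. Its eigenvalue exceeds $\lambda_1^R>0$. For small $\alpha>0$, the pair $\alpha(\varphi,\psi)$ is a subsolution lying in the cooperative zone. Therefore the convex set of $L$-periodic data with $u\ge\alpha\varphi$, $v\ge\alpha\psi$ and $u+v\le1/\alpha$ is positively invariant \cite[Proposition 2.5, Lemma 3.2 and proof of Lemma 3.3]{GM}. Schauder's theorem gives a fixed point of the time-$2^{-j}$ map in this set. These points lie in a compact set, and any limit as $j\to\infty$ is stationary.

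Statement (b) now follows from property (E) and Theorem \ref{thm:liou}. Clearly (b) implies (c).
\end{proof}

The next lemma does not require balance. Its constants do not depend on a lower bound for $U$ and $V$, which is essential below.

\begin{lem}[Uniform bounds]\label{lem:bounds}
Let $U,V\le\overline U$ and $K=\min_x\min(\mu_v/\kappa_u,\mu_u/\kappa_v)$. Let $0<\underline m<\min(1,K/\overline U)$ and $\overline m\ge2+2\overline U/K$. Then the square $[\underline m,\over\relax m]^2$, understood as the set $\{\underline m\le p,q\le\overline m\}$, is positively invariant for \eqref{pq}, and every uniformly positive entire solution takes its values in it.
\end{lem}

\begin{proof}
Suppose $p\le q$ and $0<p\le\underline m$. Then
\[
F_u=UV(q-p)(\mu_v-\kappa_uUp)+\kappa_uU^2(U+V)p(1-p)>0.
\]
Suppose next that $p\ge q\ge0$ and $p\ge\overline m$. If $q\ge1$, then $F_u<0$. If $q<1$, then
\[
F_u/U\le-\mu_vV(p-1)-\kappa_uU^2p(p-1)+\kappa_uUVp .
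\]
The last term is absorbed by the first one if $U\le K/2$, and by the second one otherwise. So $F_u<0$ again. The same holds for $F_v$, and invariance follows from the maximum principle.

For an entire solution, pass to a limit of translates in $\R\times L\Z$ that attains $\sup\max(p,q)$, or $\inf\min(p,q)$. The signs above show that this value cannot lie outside $[\underline m,\overline m]$.
\end{proof}

\subsection{Reduction to networks}\label{ss:net}

A \emph{layout} consists of finitely many points $x_1<\dots<x_J<x_1+L$, repeated periodically, and of the following pieces. Each interval between two consecutive points is a \emph{$u$-bridge} or a \emph{$v$-bridge}. At each point $x_j$ we place a finite ordered list of
\begin{itemize}
\item \emph{$u$-gaps} and \emph{$v$-gaps}, each with a conductance $g\ge0$;
\item \emph{$u$-reservoirs} and \emph{$v$-reservoirs}, each with a mass $M>0$;
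\item \emph{contacts}, each with parameters $\ell>0$ and $a,b\ge0$.
\end{itemize}
A $u$-bridge also counts as a $v$-gap of conductance $0$, and conversely. The stretch between two consecutive $u$-gaps is a \emph{$u$-node}, and $v$-nodes are defined likewise. We require that each strain has gaps, and that each node $i$ contains exactly one reservoir of its own strain, of mass $M_i$. Every contact lies in one $u$-node and one $v$-node.

The \emph{network} of the layout is the system of ordinary differential equations for unknowns $z_i(s)$, one for each node, in which $M_i\dot z_i$ is the sum of the following terms. A gap between nodes $i$ and $j$ of its own strain contributes $g(z_j-z_i)$. A contact in the $u$-node $i$ and the $v$-node $j$ contributes
\begin{equation}\label{contact}
\begin{aligned}
&\ell\big[\mu_vab(z_j-z_i)-\kappa_ua^2z_iD\big]&&\text{to }M_i\dot z_i,\\
&\ell\big[\mu_uab(z_i-z_j)-\kappa_vb^2z_jD\big]&&\text{to }M_j\dot z_j,
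\end{aligned}\qquad D=a(z_i-1)+b(z_j-1).
\end{equation}
The coefficients are evaluated at the point where the contact is placed. Every network thus has the form
\begin{equation}\label{net}
\dot z_i=\sum_{j\ne i}g_{ij}(z_j-z_i)-z_i\sum_jc_{ij}(z_j-1),\qquad g_{ij},c_{ij}\ge0.
\end{equation}

\begin{lem}[Singular limit]\label{lem:limit}
Given a layout, there are smooth positive $L$-periodic functions $U_\ep,V_\ep$, bounded uniformly for small $\ep>0$, and intervals $I_i=I_i^\ep$ with the following properties. For a solution of \eqref{pq} with $(U,V)=(U_\ep,V_\ep)$, set
\[
z_i^\ep(s)=\int_{I_i}U^2p(s/\ep,x)\dd x\Big/\int_{I_i}U^2\dd x
\]
if $i$ is a $u$-node, and use $V,q$ if $i$ is a $v$-node.
\begin{enumerate}[label={\rm(\roman*)}]
\item Consider a sequence $\ep\to0$ and uniformly bounded nonnegative solutions, defined for $s$ in $[0,\infty)$ or in intervals that exhaust $\R$. Along a subsequence, each $z_i^\ep$ converges uniformly on compact subsets of $[0,\infty)$, respectively $\R$, and the limit solves the network.
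\item If $\sum_jc_{ij}>\sum_jg_{ij}$ for some node $i$, then the growth rates \eqref{rates} are invasive for small $\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1: Construction.} We lay the pieces side by side, starting at $x_j$. The bridges fill the rest of the line. The lengths and the constant values of $U,V$ are as follows, and symmetrically for the $v$-pieces.
\[
\begin{array}{l|c|c|c}
\text{piece}&\text{length}&U&V\\ \hline
\text{contact}&\ep^6\ell&a&b\\
u\text{-reservoir}&\ep M&\ep^2&\ep^{13/4}\\
u\text{-gap},\ g>0&\ep&\ep^{7/2}\sqrt{g/\sigma(x_j)}&\ep^{13/4}\\
u\text{-gap},\ g=0&\ep&\ep^4&\ep^{13/4}\\
u\text{-bridge}&\text{of order }1&\ep^{11/4}&\ep^4
\end{array}
\]
On a contact, a zero value of $a$ or $b$ is replaced by $\ep^{13/4}$. Let $I_i$ be the interval occupied by node $i$. For each $u$-node $i$ and each $u$-gap $\mathcal J$ of conductance $g$, the table gives, as $\ep\to0$,
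\begin{gather}
\ep^{-5}\int_{I_i}U^2\to M_i,\qquad \ep^{-5}\int_{\mathcal J}U^2\to0,\label{L1}\\
\ep^6\int_{I_i}\frac1{\sigma U^2}\to0,\qquad g^\ep:=\ep^{-6}\Big(\int_{\mathcal J}\frac1{\sigma U^2}\Big)^{-1}\to g .\label{L2}
\end{gather}
The same holds for $v$. Moreover, the integral of $UV+U^3+V^3$ over one period with the contacts removed is $O(\ep^{25/4})=o(\ep^6)$.

Finally we mollify $U$ and $V$ on a scale so fine that these relations persist, and that $(U,V)\to(a,b)$ in the mean on each contact.

\medskip\noindent
\textbf{Step 2: Convergence.} Let $i$ be a $u$-node. Let $\chi_i$ be the continuous function that equals $1$ on $I_i$, vanishes on the other $u$-nodes, and solves $(\sigma U^2\chi_i')'=0$ on the $u$-gaps. Put $Z_i=\ep^{-5}M_i^{-1}\int U^2\chi_ip\dd x$. By \eqref{L1}, $Z_i-z_i^\ep\to0$ uniformly. Testing \eqref{pq} with $\chi_i$, we get, in the time $s=\ep t$,
\begin{equation}\label{test}
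M_i\dot Z_i=\sum g^\ep\big(p(x^{\rm far})-p(x^{\rm near})\big)+\ep^{-6}\int\chi_iF_u\dd x .
\end{equation}
The sum runs over the two gaps adjacent to $I_i$, and $x^{\rm near},x^{\rm far}$ are the endpoints of the gap. The right-hand side is bounded, so the $Z_i$ are uniformly Lipschitz.

We have $\int\sigma U^2\chi_i'^2+\int\chi_i|F_u|\le C\ep^6$ and $\ep\int U^2\chi_i\le C\ep^6$. Testing \eqref{pq} with $\chi_i^2p$ therefore gives
\[
\int_s^{s+1}\!\!\int_{I_i}\sigma U^2p_x^2\dd x\dd s'\le C\ep^6 .
\]
By \eqref{L2} and the Cauchy--Schwarz inequality, the oscillation of $p$ on $I_i$ tends to $0$ in $L^2(s,s+1)$. The same is true for $q$ on each $v$-node. We may thus replace $p$ and $q$ by their averages in the time-integrated form of \eqref{test}. Only the contacts contribute to the last term in the limit, and they give \eqref{contact}. A diagonal extraction proves (i).

\medskip\noindent
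\textbf{Step 3: Invasion.} Suppose that the node in (ii) is a $u$-node; the other case is symmetric. For $f=U\chi_i$, formula \eqref{rates} yields
\begin{align*}
\int\big(-\sigma f'^2+(r_u-\mu_u)f^2\big)&=\int\Big(-\sigma U^2\chi_i'^2+\chi_i^2\big(\kappa_uU^2(U+V)-\mu_vUV\big)\Big)\\
&=\ep^6M_i\Big(\sum_jc_{ij}-\sum_jg_{ij}+o(1)\Big)>0 .
\end{align*}
So the scalar operator $(\sigma f')'+(r_u-\mu_u)f$ has a positive principal Dirichlet eigenvalue on a large interval $(-R,R)$. Testing the first equation of the eigenproblem for the system with the scalar eigenfunction shows that $\lambda_1^R$ is larger still.
\end{proof}

We use three kinds of contacts. Let $\Omega>0$, and let $\nu>0$ be a small parameter.
\begin{itemize}
\item A \emph{mutation link} of strength $\Omega$ has parameters $(\Omega\nu^{-2},\nu,\nu)$. As $\nu\to0$, the terms \eqref{contact} tend to $\Omega\mu_v(z_j-z_i)$ and $\Omega\mu_u(z_i-z_j)$.
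\item A \emph{competition link} of strength $\Omega$ and type $(a,b)$ has parameters $(\Omega\nu^3,a/\nu,b/\nu)$. As $\nu\to0$, the terms tend to $-\Omega\kappa_ua^2z_iD$ and $-\Omega\kappa_vb^2z_jD$, with $D$ as in \eqref{contact}.
\item A \emph{damper} is a contact with $a=0$ or $b=0$. It adds any desired positive amount to a single coefficient $c_{ii}$.
\end{itemize}
The limit system for $\nu=0$ is called the \emph{ideal network}. The true network differs from it by nonnegative increments of the $g_{ij}$ and $c_{ij}$, of size $O(\nu)$.

\subsection{Non-uniqueness of stationary solutions}\label{ss:mult}

We use Horn's fixed point theorem \cite[Theorem 6]{Horn} in the following form. Let $S_0\subset S_1\subset S_2$ be nonempty convex subsets of a Banach space, with $S_0,S_2$ compact and $S_1$ open in $S_2$. If $f:S_2\to S_2$ is continuous and $f^j(S_1)\subset S_0$ for all large $j$, then $f$ has a fixed point in $S_0$.

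\begin{proof}[Proof of Theorem \ref{thm:crit}, (c)$\Rightarrow$(a)]
Suppose that the coefficients are not balanced. We consider only $L$-periodic solutions, for which a network is finite-dimensional.

\medskip\noindent
\textbf{Step 1: A bistable system.} For positive constants $\alpha_1,\alpha_2,\beta_1,\beta_2,b$, consider
\begin{equation}\label{LV}
\begin{aligned}
\dot X&=-X(\alpha_1D_1+\alpha_2D_2),& D_1&=(X-1)+(Y-1),\\
\dot Y&=-Y(\beta_1D_1+\beta_2b^2D_2),& D_2&=(X-1)+b(Y-1).
\end{aligned}
\end{equation}
Its competition matrix $(c_{ij})$ has determinant $\Delta=(\alpha_1\beta_2b^2-\alpha_2\beta_1)(b-1)$. If $\alpha_1\beta_2\ne\alpha_2\beta_1$, we can choose $b$ so that $\Delta<0$. The equilibrium $(1+c_{12}/c_{11},0)$ is then linearly stable, since the growth rate of $Y$ there is $\Delta/c_{11}$.

\medskip\noindent
\textbf{Step 2: Two layouts.} Suppose first that $\kappa_v/\kappa_u$ takes different values at $x_1$ and $x_2$. Use a $u$-bridge from $x_1$ to $x_2$ and a $v$-bridge from $x_2$ to $x_1+L$. This gives one node of each strain per period, and we give both mass $1$. Place competition links of strength $1$, of type $(1,1)$ at $x_1$ and of type $(1,b)$ at $x_2$. The ideal network is \eqref{LV} with $\alpha_j=\kappa_u(x_j)$ and $\beta_j=\kappa_v(x_j)$, so Step 1 applies.

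Otherwise $\kappa_u\mu_u\ne\kappa_v\mu_v$ at some point $x_0$. Place there $u$-nodes $p_1,p_2$ of mass $\mu_v$ and $v$-nodes $q_1,q_2$ of mass $\mu_u$, with all conductances zero. From left to right, we join
\begin{itemize}
\item $p_1$ to $q_1$ by a competition link of strength $2$ and type $(1,1)$;
\item $q_1$ to $p_2$ by a mutation link of strength $\Omega$;
\item $p_2$ to $q_2$ by a competition link of strength $2$ and type $(b,1)$;
\item $q_2$ to the next copy of $p_1$ by a mutation link of strength $\Omega$.
\end{itemize}
We then add an isolated $v$-node with a damper, so that it solves $\dot z=z(1-z)$. A $u$-bridge inside the next copy of $p_1$ completes the period.

As $\Omega\to\infty$, the differences $p_1-q_2$ and $q_1-p_2$ are fast variables with decay rate close to $2\Omega$. The means $X=(p_1+q_2)/2$ and $Y=(q_1+p_2)/2$ solve, in the limit, system \eqref{LV} with
\[
\alpha_1=\beta_2=\kappa_u/\mu_v,\qquad\alpha_2=\beta_1=\kappa_v/\mu_u .
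\]
These two numbers differ, so Step 1 applies. By the implicit function theorem, its stable equilibrium persists for large $\Omega$, with $q_1=p_2=0$. It remains linearly stable, because the two new eigenvalues tend to $-\infty$.

In both cases the ideal network has a linearly stable equilibrium $z^*\ge0$ different from $\mathbf 1=(1,\dots,1)$. The hypothesis of Lemma \ref{lem:limit}(ii) holds for small $\nu$.

\medskip\noindent
\textbf{Step 3: Return to the reaction-diffusion system.} Let $B_r$ be the open ball of radius $r$ centered at $z^*$. Choose $r$ and $T$ such that $\mathbf 1\notin\overline{B_r}$ and the ideal flow maps $\overline{B_r}$ into $B_{r/8}$ at all times in $[T,2T]$. Fix $\nu$ so small that the true network maps it into $B_{r/4}$ at these times.

Let $\mathcal B$ be the set of continuous $L$-periodic pairs $(p,q)$ with values in $[\underline m,\overline m]$. We choose the constants as in Lemma \ref{lem:bounds}, independently of $\ep$, and so that the corresponding box meets $B_r$. By Lemma \ref{lem:limit}, the following holds for small $\ep$. A solution in $\mathcal B$ whose averages $z^\ep$ start in $\overline{B_r}$ has its averages in $\overline{B_{r/2}}$ for $s\in[T,2T]$. By iteration, this remains true for all $s\ge T$.

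Let $f$ be the time-$2^{-j}$ map of \eqref{pq}, and let $S_2\subset\mathcal B$ be the closed convex hull of $f(\mathcal B)$, which is compact. Let $S_1$ and $S_0$ consist of the elements of $S_2$ with averages in $B_r$ and in $\overline{B_{r/2}}$ respectively. Horn's theorem gives a fixed point of $f$ in $S_0$. Letting $j\to\infty$, we obtain a positive periodic stationary solution with averages in $\overline{B_{r/2}}$. It differs from $(p,q)=(1,1)$, and the growth rates are invasive. Hence (c) fails.
\end{proof}

\subsection{A cell that computes a given functional}\label{ss:cell}

In this section all signals are bounded functions of $s\in\R$. We write $\partial=\mathrm d/\mathrm ds$ and $R_\tau=(1+\tau\partial)^{-1}$.

Given a signal $w\ge0$, a \emph{stage} with parameters $\tau>0$, $\beta\ge0$ and $\gamma\in\R$ maps a signal $\xi$ to the unique bounded solution $\widehat\xi$ of
\begin{equation}\label{stage}
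\tau\partial\widehat\xi+(1+\beta w)\widehat\xi=\xi+\gamma .
\end{equation}
A stage does not increase uniform distances between signals. The next lemma shows that a single line of stages can compute any differential polynomial in $w$.

\begin{lem}[Computation of differential polynomials]\label{lem:poly}
Let $n\ge1$, and let $\mathcal W$ be a set of nonnegative signals whose derivatives of orders $0,\dots,2n+1$ are uniformly bounded. Let $P$ be a polynomial and $\delta>0$. Then there is a finite composition $\mathcal R$ of stages, with parameters independent of $w$, such that
\[
\|\mathcal R0-P(w,\partial w,\dots,\partial^nw)\|_\infty\le\delta\qquad\text{for all }w\in\mathcal W .
\]
\end{lem}

\begin{proof}
Let $X$ be a polynomial in $w,\dots,\partial^{2n}w$. It is bounded and Lipschitz, uniformly for $w\in\mathcal W$. Call $X$ \emph{addable} if for all $B,\delta>0$ there is a composition $\mathcal R$ of stages such that
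\[
\|\mathcal R\xi-\xi-X\|_\infty\le\delta\qquad\text{whenever }w\in\mathcal W\text{ and }\|\xi\|_\infty+\operatorname{Lip}\xi\le B .
\]
Since stages do not increase distances, errors simply add up under composition. So sums of addable polynomials are addable. Let $\mathcal X$ be the vector space of those $X$ all of whose real multiples are addable. A stage with $\beta=0$ and small $\tau$ shows that $1\in\mathcal X$.

Let $X\in\mathcal X$ have order at most $2n-1$. Add $-X/\tau$, apply the stage $(\tau,0,0)$, and add $X/\tau$. Up to an error that we can make arbitrarily small for fixed $\tau$, the result is
\[
R_\tau\xi+\frac{X-R_\tau X}{\tau}=R_\tau(\xi+\partial X).
\]
This tends uniformly to $\xi+\partial X$ as $\tau\to0$. Hence $\partial X\in\mathcal X$.

Now let $X\in\mathcal X$ be arbitrary. Add $-X/\beta$, apply the stage $(\tau,\beta,0)$, and add $X/\beta$. As $\tau\to0$, the result tends uniformly to
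\[
\frac{\xi-X/\beta}{1+\beta w}+\frac X\beta=\frac{\xi+wX}{1+\beta w}.
\]
Letting $\beta\to0$, we find that $wX\in\mathcal X$.

Finally,
\[
(\partial^jw)X=\sum_{i=0}^j(-1)^i\binom ji\partial^{j-i}\big(w\,\partial^iX\big).
\]
If $j\le n$ and $X\in\mathcal X$ has order at most $n$, all the expressions on the right have order at most $2n$. So $(\partial^jw)X\in\mathcal X$. By induction, $\mathcal X$ contains every polynomial of order at most $n$.
\end{proof}

Let $\mathcal Y$ be the set of measurable functions $(-\infty,0]\to[0,8]$, with the weak-$*$ topology. It is compact and metrizable. On its compact subset of $4$-Lipschitz functions, this topology is that of locally uniform convergence, so $G$ is continuous there. By Tietze's theorem, $G$ extends from this subset to a continuous map $\widetilde G:\mathcal Y\to[2,3]$. By compactness, $\widetilde G$ is also uniformly continuous for the uniform norm.

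\begin{lem}[The cell]\label{lem:cell}
For every $\delta_1>0$ there are integers $n,l$ and constants $\tau_i,\tau_i'>0$, $\beta_i\ge0$, $\gamma_i\in\R$ and $\eta>0$ with the following property. Let $A_0:\R\to[0,8]$ be continuous. Let $A_i,B_i$ be bounded, nonnegative Lipschitz signals such that $|B_0-1|\le\eta^2$ and, with $w=A_{2n+1}$,
\begin{equation}\label{cell}
\begin{aligned}
\tau_i\dot A_i&=A_{i-1}-A_i+f_i,&&1\le i\le2n+1,\\
\tau_i'\dot B_i&=B_{i-1}-B_i+\beta_iw(1-B_i)+\eta\gamma_iB_i+f_i',&&1\le i\le l,
\end{aligned}
\end{equation}
where $-\eta^2(1+A_i^2)\le f_i\le\eta^2$ and $-\eta^2(1+B_i^2)\le f_i'\le\eta^2$. Then $\frac12\le B_i\le2$ and
\begin{equation}\label{output}
\left|\frac{1-B_l(s)}{\eta}-\widetilde G(A_0^s)\right|\le\delta_1\qquad\text{for all }s\in\R .
\end{equation}
\end{lem}

\begin{proof}
The functionals $\psi\mapsto\int_0^\infty\frac{a^j}{j!}e^{-a}\psi(-a)\dd a$, $j\ge0$, are continuous on $\mathcal Y$. They separate points, by uniqueness of the Laplace transform. By the Stone--Weierstrass theorem, $\widetilde G$ is within $\delta_1/4$ of a polynomial in those with $j\le n$, for some $n\ge1$. This is the argument of \cite{BC}.

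Put $w_0=R_1^{n+1}A_0$. The $j$-th functional takes at $A_0^s$ the value $R_1^{j+1}A_0(s)=(1+\partial)^{n-j}w_0(s)$. So there is a polynomial $P$ such that
\[
|P(w_0,\dots,\partial^nw_0)(s)-\widetilde G(A_0^s)|\le\delta_1/4 .
\]
The derivatives of $w_0$ up to order $n+1$ are bounded independently of $A_0$. For a small fixed $\tau$, the signal $\bar w=R_\tau^nw_0$ therefore satisfies the same inequality with $\delta_1/2$, and its derivatives are bounded up to order $2n+1$. Take $\tau_i=1$ for $i\le n+1$, and $\tau_i=\tau$ for the other indices.

Lemma \ref{lem:poly} provides stages $(\tau_i',\beta_i,\gamma_i)$, $1\le i\le l$. Starting from $\bar\xi_0=0$, they produce uniformly bounded signals $\bar\xi_i$ with
\[
|\bar\xi_l(s)+\widetilde G(A_0^s)|\le3\delta_1/4 .
\]

It remains to choose $\eta$. For small $\eta$, the upper bounds on $f_i,f_i'$ and induction on $i$ show that $A_i,B_i\le C$, with $C$ independent of $\eta$. Hence $|f_i|,|f_i'|\le C\eta^2$ and $w=\bar w+O(\eta^2)$. The signals $\xi_i=(B_i-1)/\eta$ satisfy $\xi_0=O(\eta)$ and
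\[
\tau_i'\dot\xi_i+(1+\beta_iw-\eta\gamma_i)\xi_i=\xi_{i-1}+\gamma_i+f_i'/\eta .
\]
Comparing with \eqref{stage}, we get $\xi_i=\bar\xi_i+O(\eta)$ by induction. This proves the lemma.
\end{proof}

\subsection{Amplification and proof of universality}\label{ss:univ}

We now prove Theorem \ref{thm:univ}. All pieces are placed at $x_0$, and the coefficients are evaluated there. We apply Lemma \ref{lem:cell} with $\delta_1=\delta/40$. The remaining small or large parameters will be fixed in the order
\[
d,\quad\rho,\quad N,\quad\Lambda,\quad\nu,\quad\ep .
\]

\subsubsection{Construction of the network}

Consider \eqref{cell} with $f_i=-\eta^2A_i^2$ and $f_i'=-\eta^2B_i^2$, completed by
\begin{equation}\label{ends}
\dot B_0=B_0(1-B_0),\qquad \dot y=y\Big(\frac{1-B_l}{\eta}-y\Big).
\end{equation}
For a constant input $A_0\in[1,4]$, there is a unique positive equilibrium. It depends continuously on $A_0$, and its $y$-component lies in $[2-\delta_1,3+\delta_1]$ by \eqref{output}. So there is a value $y^*$ of the input for which this component also equals $y^*$.

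Divide each unknown by its value at that equilibrium, and the input by $y^*$. The equations then take the form \eqref{net}, with all $c_{ii}>0$. Each unknown is driven only by unknowns that precede it in the list
\begin{equation}\label{list}
A_1,\ \dots,\ A_{2n+1}=w,\ B_0,\ \dots,\ B_l,\ y,
\end{equation}
or by the input. We call these the \emph{main nodes}. We take $A_i$ and $y$ to be $u$-nodes, and $B_i$ to be $v$-nodes. Their masses are $1,\rho,\rho^2,\dots$, in the order \eqref{list}.

The nodes $A_1,\dots,A_{2n+1}$ follow one another from left to right. The nodes $B_0,\dots,B_l$ follow one another alongside $w$, and $B_l$ also overlaps the next $u$-node, which is $y$. We produce the required coefficients as follows.
\begin{itemize}
\item The couplings $A_{i-1}\to A_i$ and $B_{i-1}\to B_i$ come from the conductances of the gaps.
\item If $\beta_i>0$, the action of $w$ on $B_i$ comes from a mutation link and a competition link. The type of the latter is chosen so that it also gives the coefficient $c_{ii}$ of $B_i$.
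\item A competition link between $B_l$ and $y$ gives the whole equation of $y$.
\item Dampers give the remaining coefficients $c_{ii}$.
\end{itemize}
Each conductance or strength is a fixed multiple of the mass of the driven node. So its reverse effect on the driving main node has coefficients $O(\rho)$.

The node $y$ must now drive the much heavier node $A_1$ of the next period. To achieve this we append an \emph{amplifier}. Fix $\vartheta\in(0,1)$ with
\begin{equation}\label{gain}
\vartheta^2\kappa_v\mu_v>\kappa_u\mu_u .
\end{equation}
This is the only use of the hypothesis of the theorem. Put $z_0=y/y^*$, and add nodes $z_1,\dots,z_N$, where $N$ is a multiple of $4$. The node $z_e$ is a $v$-node for odd $e$ and a $u$-node for even $e$. Its mass is $W_e/\Lambda$, where
\[
W_1=\rho M_y,\qquad W_e=\vartheta\frac{\mu_v}{\mu_u}W_{e-1}\ \ (e\text{ even}),\qquad W_e=\vartheta\frac{\kappa_v}{\kappa_u}W_{e-1}\ \ (e\ge3\text{ odd}).
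\]
For odd $e$, join $z_{e-1}$ to $z_e$ by a competition link of type $(1,1)$ and strength $W_e/\kappa_v$. For even $e$, join them by a mutation link of strength $W_e/\mu_v$. By \eqref{gain}, we can choose $N$ so large that $W_N\ge1/\rho$.

A $u$-bridge inside $z_N$ completes the period. It is followed by the gap that couples $z_N$, as the input, to $A_1$ in the next period. All gaps not yet mentioned have conductance $0$. This defines a layout. We write $y_k$ for the node $y$ of the $k$-th period, and $\psi_k$ for the input of that period, which is $y^*$ times the node $z_N$ of period $k-1$.

\medskip
Given $\phi\in\mathcal H$, extend each $\phi_k$ as a constant to $s\le-h$. We define \emph{prepared initial values} in period $k$ as follows. The values $A_i(0),B_i(0)$ come from the bounded solution of \eqref{cell} on $s\le0$ with input $\phi_{k-1}$, $B_0=1$ and $f_i=f_i'=0$. We set $y_k(0)=\phi_k(0)$ and
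\[
z_e(0)=1+\varsigma_e\big(z_0(0)-1\big),\qquad
\varsigma_e=\begin{cases}+1&\text{if }e\equiv0,3\pmod 4,\\-1&\text{if }e\equiv1,2\pmod4.\end{cases}
\]
These values lie between two positive constants that depend only on the cell.

Call a solution of the network \emph{admissible} if it lies between two positive constants and is either entire or defined on $[0,\infty)$ with prepared initial values. In the second case we continue $A_i,B_i,y_k$ and $\psi_k=\phi_{k-1}$ to $s<0$ by the functions just described.

\subsubsection{Analysis of the network}

At a point where $z_i$ equals the supremum $S$ of all components, \eqref{net} gives $\dot z_i\le-S(c_{ii}S-\sum_jc_{ij})$. The ratio $\sum_jc_{ij}/c_{ii}$ equals $2$ at the amplifier nodes, because all their contacts have $a=b$. At the main nodes it is bounded in terms of the cell, once $\rho$ and then $\nu$ are small. Passing to limits of translates if the supremum is not attained, we conclude that admissible solutions are bounded by a constant $C$ that \emph{depends only on the cell}.

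The unwanted terms in the network have the form $g(z_j-z_i)$ or $-cz_i(z_j-1)$, with $g,c\ge0$. Consequently, for small $\nu$, each main node satisfies its intended equation up to an error $\mathcal E_i$ such that
\begin{equation}\label{err}
-C\rho z_i\le\mathcal E_i\le C\rho .
\end{equation}
The amplifier nodes satisfy
\begin{equation}\label{amp}
\Lambda^{-1}\dot z_e=z_e\big[\Phi_e(z_{e-1},z_e)+\vartheta\,\Phi_{e+1}(z_{e+1},z_e)\big]+\mathcal E_e,\qquad-\eta_ez_e\le\mathcal E_e\le\eta_e,
\end{equation}
where
\[
\Phi_e(z',z)=2-z-z'\ \ (e<N\text{ odd}),\qquad\Phi_e(z',z)=\frac{z'}z-1\ \ (e\text{ even}),\qquad\Phi_{N+1}=0 .
\]
Here $\eta_e=O(\nu)$ for $e<N$, while $\eta_N\le C\rho+O(\nu)$ because $W_N\ge1/\rho$.

\begin{lem}[The amplifier]\label{lem:amp}
Let $d>0$ be small, depending only on $\vartheta$. Put $c_0=(1-\sqrt\vartheta)/2$ and $d_e=d\,\vartheta^{(N-e)/2}$. Suppose that $\eta_e\le c_0d_e/16$ for all $e$, and that $c_0\Lambda d_1>100$. Then every admissible solution has the following properties in each period.
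\begin{enumerate}[label={\rm(\roman*)}]
\item We have $z_N\le5/2$ at all times.
\item If $1/4\le z_0\le7/4$ and $|\dot z_0|\le3$ at all times, then $|z_N-z_0|\le C_1d$, where $C_1$ depends only on $\vartheta$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1: Barriers.} For each sign $\pm$ and each $x\in\R$, define $Z_0^\pm(x)=x$ and
\[
Z_e^\pm=2-Z_{e-1}^\pm\pm\varsigma_ed_e\ \ (e\text{ odd}),\qquad Z_e^\pm=(1\pm\varsigma_ed_e)Z_{e-1}^\pm\ \ (e\text{ even}).
\]
We have $\sum_ed_e\le d/(1-\sqrt\vartheta)$. So $Z_e^\pm$ is affine in $x$, its slope multiplied by $\varsigma_e$ lies in $[1/2,2]$, and
\begin{equation}\label{close}
\big|Z_e^\pm(x)-1-\varsigma_e(x-1)\big|\le Cd(1+|x|),
\end{equation}
with $C$ independent of $N$. Consider the inequalities
\begin{equation}\label{bar}
\pm\varsigma_e\big(Z_e^\pm(x)-z_e\big)\ge0 .
\end{equation}
Suppose that equality holds for some $e\ge1$, that \eqref{bar} holds for the neighboring indices, and put $\pi=\pm\varsigma_e$. Since $z_e>0$, the definition of $Z^\pm$ gives, for both parities of $e$,
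\[
\pi\Phi_e(z_{e-1},z_e)\le-\frac{d_e}{1+d},\qquad\pi\vartheta\,\Phi_{e+1}(z_{e+1},z_e)\le\sqrt\vartheta\,d_e .
\]
For small $d$, the sum of these two bounds is at most $-c_0d_e$. The error satisfies $\pi\mathcal E_e\le8\eta_ez_e$ if $\pi=-1$, and also if $\pi=1$ and $z_e\ge1/8$. In either case \eqref{amp} yields
\begin{equation}\label{push}
\pi\dot z_e\le-\tfrac12c_0\Lambda d_ez_e<0 .
\end{equation}
Note that, if $\pm(x-1)\ge0$, the barriers with $\pi=1$ are at least $1/8$ by \eqref{close} and monotonicity in $x$.

\medskip\noindent
\textbf{Step 2: Sliding.} We take $x=x(s)\pm r$, where $x(s)$ is specified below. For large $r$, \eqref{bar} holds for all $e\ge1$ and all times. Let $r^*\ge0$ be the smallest value for which this is so, and suppose that $r^*>0$. Then the left-hand side of \eqref{bar} has infimum zero for some $e\ge1$.

In each application below, $\pm(x(0)-z_0(0))\ge0$ for prepared solutions. By induction on $e$, the inequalities \eqref{bar} are then strict at $s=0$. So, after passing to a limit of time translates if necessary, the infimum is attained at an interior time. The limit is still a positive solution of the network. At that time $\dot z_e=\frac{\mathrm d}{\mathrm ds}Z_e^\pm$. We show in each application that this contradicts \eqref{push}, so that $r^*=0$.

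First take the sign $+$ and $x(s)\equiv2$. Then $Z_1^+<0$, so equality cannot occur at $e=1$, and no information on $z_0$ is needed. Equality at $e\ge2$ contradicts \eqref{push}, since the barrier is constant. Hence $z_N\le Z_N^+(2)\le5/2$, which is (i).

Under the assumptions of (ii), take $x(s)\equiv7/4$ with the sign $+$, and $x(s)\equiv1/4$ with the sign $-$. Now \eqref{bar} holds for $e=0$, and the same argument applies. By \eqref{close}, it shows that $z_e\ge1/8$ for all $e$.

Finally take $x(s)=z_0(s)$, with either sign. The barriers move with speed at most $6$, whereas \eqref{push} gives $|\dot z_e|\ge c_0\Lambda d_1/16>6$. So $r^*=0$ again, and (ii) follows from \eqref{close} and $\varsigma_N=1$.
\end{proof}

We now fix the parameters. Choose $d$ as in Lemma \ref{lem:amp}, and so small that $\widetilde G$ varies by at most $\delta_1$ between histories at uniform distance at most $4C_1d$. Choose $\rho$ so small that the terms $C\rho$ above are negligible compared with $\eta^2$, $\delta_1$ and $c_0d$. Then choose $N$ with $W_N\ge1/\rho$, then $\Lambda$, and then $\nu$, so that Lemma \ref{lem:amp} applies.

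\begin{lem}[The network follows the chain]\label{lem:follow}
Every admissible solution satisfies $1.9\le y_k\le3.1$ and
\[
\big|\dot y_k-y_k\big(G(y_{k-1}^s)-y_k\big)\big|\le\delta/4
\]
for all $k$, at all times for which it solves the network.
\end{lem}

\begin{proof}
Lemma \ref{lem:amp}(i) gives $0\le\psi_k\le\frac52y^*\le8$. The node $B_0$ satisfies the first equation of \eqref{ends}, with an error as in \eqref{err}. It is either entire with a positive infimum, or it starts at $1$. Hence $|B_0-1|\le C\rho\le\eta^2$. So Lemma \ref{lem:cell} applies, and $\Gamma_k:=(1-B_l)/\eta$ satisfies
\[
|\Gamma_k(s)-\widetilde G(\psi_k^s)|\le\delta_1 .
\]
In particular $2-\delta_1\le\Gamma_k\le3+\delta_1$. The second equation of \eqref{ends}, with the error \eqref{err}, then gives $1.9\le y_k\le3.1$ and $|\dot y_k|\le4$.

Thus $z_0=y_k/y^*$ meets the assumptions of Lemma \ref{lem:amp}(ii), in every period. It follows that $|\psi_k-y_{k-1}|\le4C_1d$. The history $y_{k-1}^s$ is $4$-Lipschitz, so $\widetilde G(y_{k-1}^s)=G(y_{k-1}^s)$. Therefore $|\Gamma_k-G(y_{k-1}^s)|\le2\delta_1$. The error in the equation of $y_k$ is at most $6.2\,\delta_1+C\rho\le\delta/4$.
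\end{proof}

\subsubsection{Passage to the reaction-diffusion system}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Apply Lemma \ref{lem:limit} to the layout just fixed, and define the growth rates by \eqref{rates}. They are invasive for small $\ep$, because the node $B_0$ has $c_{ii}\ge1$ and $\sum_jg_{ij}=O(\rho)$. Let $I$ be the interval of the node $y_0$, and put
\[
\omega=y^*\,U\,\mathbf 1_I\Big/\int_IU^2 .
\]
Then \eqref{obs} is $y^*$ times the average $z_i^\ep$ at the node $y_k$.

To $\phi\in\mathcal H$ we associate the datum $p_0=\sum z_i(0)\chi_i$, $q_0=\sum z_j(0)\chi_j$. The sums run over the $u$-nodes and the $v$-nodes respectively, the $z_i(0)$ are the prepared values, and the $\chi_i$ are the partitions of unity from the proof of Lemma \ref{lem:limit}. This datum has averages $z_i(0)$, and it has the continuity and periodicity stated in (ii).

Consider all uniformly positive entire solutions, together with all solutions whose data $(p,q)$ are within $\ep$ of one of these data. By Lemma \ref{lem:bounds}, they take values in an interval $[\underline m,\overline m]$ independent of $\ep$. We claim that, for small $\ep$, all of them obey \eqref{chain} within $\delta/2$ at every relevant $(k,s)$, with $3/2\le y_k\le7/2$.

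Suppose that this fails at $(k_\ep,s_\ep)$ along a sequence $\ep\to0$. By periodicity we may take $k_\ep=0$. If the solutions are entire, or if $s_\ep\to\infty$, we translate $s_\ep$ to $0$. Lemma \ref{lem:limit} then gives an entire admissible solution of the network in the limit. Otherwise a subsequence of $s_\ep$ converges, and by the Arzel\`a--Ascoli theorem so do the histories $\phi_k$, for each $k$. The limit is then an admissible solution with prepared initial values. In both cases the continuity of $G$ contradicts Lemma \ref{lem:follow}.

Fix such an $\ep$. The claim proves (ii) and the first assertion of (i). The second assertion of (i) follows by contradiction from the claim and property (E).
\end{proof}

\subsection{Proof of the existence of chaos}\label{ss:chaos}

\begin{proof}[Proof of Corollary \ref{cor:chaos}]
For $L$-periodic solutions, all the $y_k$ equal one function $y$. Put $\Gamma(s)=G(y^s)$. Comparison with the logistic equation and Gronwall's lemma give $T\ge1$ and $\delta>0$, independent of $G$, with the following property. If $y$ obeys the chain within $2\delta$ on $[s-T,s]$, then
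\begin{equation}\label{track}
\min_{[s-T,s]}\Gamma-0.01\le y(s)\le\max_{[s-T,s]}\Gamma+0.01 .
\end{equation}
From now on we measure $s$ in units of $T$. In the original time, this unit is $T_*=T/\ep$.

\medskip\noindent
\textbf{Step 1: Choice of $G$.} Let $f:\R\to[2.5,3]$ be continuous, with $f(2.6)=f(2.9)=2.5$ and $f(2.7)=f(2.8)=3$. Let $\Theta$ vanish outside $(0,5)$, equal $1$ on $[1,4]$, and be affine on the two remaining intervals. Let $\zeta:\R\to[0,1]$ be continuous, equal to $1$ below $2.1$ and to $0$ above $2.2$. For $\phi\in C([-36,0])$, set
\begin{gather*}
\mathcal C(\phi)=\min_{10\le a\le36}\big\{a+1000\,(2.4-\phi(-a))_+\big\},\\
G(\phi)=2+\Theta\big(\mathcal C(\phi)-20\big)\ \zeta\Big(\max_{[-16,-10]}\phi\Big)\Big(f\big(\max_{[-36,-10]}\phi\big)-2\Big).
\end{gather*}
The functional $\mathcal C$ is a clock that measures the time since the last outbreak. We apply Theorem \ref{thm:univ}(ii) to the histories $\phi(s)=2+(P_0-2)\Theta(s+16)$, with $P_0\in[2.5,3]$. On $[-1,0]$ they solve the logistic equation with $\Gamma=2$, so \eqref{track} can be used from $s=0$ on.

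\medskip\noindent
\textbf{Step 2: Successive outbreaks.} We construct times $s_0=-16<s_1<\cdots$ such that $y\le2.1$ outside the intervals $[s_j,s_j+6]$, and $y\ge2.4$ on $[s_j+2,s_j+4]$. Let $P_j$ be the maximum of $y$ on $[s_j,s_j+6]$. Assume that the construction is done up to time $s_j+16$, with $\Gamma=2$ on $[s_j+15,s_j+16]$. Put
\[
s_{j+1}=20+\max_{s_j\le s'\le s_j+6}\big\{s'-1000\,(2.4-y(s'))_+\big\}\in[s_j+24,s_j+26].
\]
Let $s\in[s_j+16,s_{j+1}+10]$. The window $[s-36,s-10]$ contains the $j$-th outbreak. As long as $y\le2.1$ between $s_j+6$ and $s-10$, we have $\mathcal C(y^s)=s-s_{j+1}+20$. Moreover, for $s\in[s_{j+1},s_{j+1}+5]$, the factor $\zeta$ equals $1$ and the argument of $f$ equals $P_j$. By the method of steps and \eqref{track},
\begin{equation}\label{pulse}
\Gamma(s)=2+\Theta(s-s_{j+1})\big(f(P_j)-2\big)
\end{equation}
on this whole interval.

Formula \eqref{pulse} remains true on $[s_{j+1}+10,s_{j+1}+16]$, where it says that $\Gamma=2$. Indeed, if $y\ge2.2$ somewhere in $[s-16,s-10]$, then the factor $\zeta$ vanishes. If not, then $\mathcal C(y^s)\ge30$ and the factor $\Theta$ vanishes. Now \eqref{track} completes the induction, and gives
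\begin{equation}\label{map}
|P_{j+1}-f(P_j)|\le0.01 .
\end{equation}
The same argument applies to all $L$-periodic data close to those chosen. None of these solutions converges.

\medskip\noindent
\textbf{Step 3: Itineraries.} The numbers $s_j$ and $P_j$ depend continuously on $P_0$. Put $\mathcal I_0=[2.6,2.7]$ and $\mathcal I_1=[2.8,2.9]$. Suppose that $P_j$ maps a compact interval of parameters $P_0$ onto $\mathcal I_0$ or onto $\mathcal I_1$. By \eqref{map}, the image of that interval under $P_{j+1}$ contains $[2.51,2.99]$. So it has a compact subinterval that $P_{j+1}$ maps onto $\mathcal I_{a_{j+1}}$. Starting from $\mathcal I_0$, we obtain nested compact intervals. Any $P_0$ in their intersection gives the required solution, with $t_j=T_*s_j$.
\end{proof}

\end{document}
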